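\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\boldsymbol b}
\newcommand{\fe}{\boldsymbol e}
\newcommand{\fv}{\boldsymbol v}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
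\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Susy}{Susy}

\begin{document}

\title[Limits of the supersymmetric index]{The supersymmetric index of a Fourier-Laplace transform: an elementary proof of the limit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of C.~Sabbah, conjectured by C.~Hertling: under rescaling, the eigenvalues of the new supersymmetric index of the Fourier-Laplace transform of a polarized variation of Hodge structure tend to the spectrum at infinity at one end, and to the spectrum at the origin at the other. The proof uses a matrix differential equation and linear algebra. It applies to every integrable twistor structure for which the statement makes sense.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The aim of this article is to prove the main theorem of \cite{SabbahII} by elementary means.

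A polarized variation of complex Hodge structure on a punctured affine line gives rise, by Fourier-Laplace transformation, to an integrable twistor structure $\cT$. All its rescalings $\mu_\tau^*\cT$ ($\tau\in\CC^*$) are pure and polarized \cite{SabbahI}. Each of them therefore carries a selfadjoint endomorphism $Q$, the new supersymmetric index of \cite{CFIV}, whose characteristic polynomial is denoted by $\Susy_{\mu_\tau^*\cT}$. The connection underlying $\cT$ also has two spectral polynomials $\SP^\infty_\cT$ and $\SP^0_\cT$, which are defined algebraically. C.~Sabbah \cite[Th.~7.1]{SabbahII} proved C.~Hertling's conjecture that
\begin{equation}\tag{$*$}\label{eq:main}
\lim_{\tau\to0}\Susy_{\mu_\tau^*\cT}(T)=\SP^\infty_\cT(T),\qquad
\lim_{\tau\to\infty}\Susy_{\mu_\tau^*\cT}(T)=\SP^0_\cT(T).
\end{equation}

We show (Theorem \ref{th:main}) that each of these formulas holds as soon as its two sides are defined. Set $s=\log|\tau|$. In suitable frames, $Q$ and the polar part $U$ of the connection satisfy
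\[
\dot U=U+[Q,U],\qquad \dot Q=2[U,U^\dag],
\]
and a vector $a$ in the fibre at the origin moves according to $\dot a=Qa$. The proof consists of three observations.
\begin{enumerate}
\item A solution which exists on a half-line cannot blow up there. By convexity, this forces the eigenvalues of $Q$ to converge.
\item A vector lying in the step $V^\gamma$ of the filtration which defines the spectrum has norm $O(e^{-(\gamma-\eps)|s|})$. This gives an inequality between each limit eigenvalue and the corresponding spectral number.
\item The trace of $Q$ is the sum of the spectral numbers. Hence all these inequalities are equalities.
\end{enumerate}
Because of the last point, only rough upper bounds are needed in the second one. For $\tau\to0$ they come from the maximum principle. For $\tau\to\infty$ they come from finitely many coefficients of a formal series, so that the Stokes phenomenon plays no role.

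The second formula in \eqref{eq:main} goes back to Hertling \cite[Th.~7.20]{Hertling} for regular singularities. The proof of \eqref{eq:main} in \cite{SabbahII} (see also the survey \cite{SabbahNC}) extends the rescaled family as a twistor $\cD$-module, tame at $\tau=0$ and wild at $\tau=\infty$. It specializes $Q$ to the nearby cycles by means of asymptotically orthonormal frames, and then compares these nearby cycles with Schmid's limit mixed Hodge structures through stationary phase formulas. T.~Mochizuki \cite{Mochizuki} obtains the convergence of the eigenvalues of $Q$ from his theory of wild harmonic bundles. Together with the work of Hertling and Ch.~Sevenheck \cite{HS}, his article also relates the purity of the rescalings to mixed Hodge structures, so what we claim as new is the proof and not the generality of the statement. None of these tools is used below.

Several of our ingredients are borrowed. The differential system is the radial form of the $tt^*$ equations of Cecotti and Vafa \cite{CV}, see also \cite{Dubrovin,Hertling}. When $U$ has simple eigenvalues, its asymptotics have been studied by isomonodromy methods, for instance in \cite{GIL,WX}. The convexity argument of \S\ref{subsec:convex} is a one-variable form of Simpson's use of Ahlfors' lemma \cite{Simpson90}, which is also the starting point of Sabbah and Schnell \cite{SS} for variations of Hodge structure. Formula \eqref{eq:monotone} is the Chern-Weil formula for a Higgs subbundle \cite{Simpson88}, and we use it in the way Moser \cite{Moser} uses monotonicity for the finite Toda lattice. Matching upper bounds on growth rates with a trace is a classical device of Lyapunov.

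\begin{remark*}
Our method is specific to families obtained by rescaling, and it gives neither the limit mixed Hodge structures nor the rates of convergence of \cite{Mochizuki}. The results of \cite[\S6]{SabbahII} on Deligne's filtration are independent of \eqref{eq:main} and are not considered here.
\end{remark*}

\section{The two spectra of a pole of order two}

Let $\cH$ be a holomorphic bundle of rank $n$ on the complex line with coordinate $\eta$. Let $\nabla$ be a connection on $\cH$ whose only pole is at $\eta=0$ and has order at most two. We set $D=\nabla_{\eta\partial_\eta}$ and $H=\cH/\eta\cH$, and we denote by $A$ the endomorphism of $H$ induced by $\eta D$.

\subsection{The $V$-filtration}\label{subsec:V}
Let $\cO$ be $\CC\{x\}$ or $\CC[\![x]\!]$, and let $\cG$ be a $d$-dimensional $\cO[1/x]$-vector space with a regular singular connection. It has a basis $\fv=(v_1,\dots,v_d)$ such that $\nabla_{x\partial_x}\fv=\fv R$, where $R$ is a constant matrix in Jordan form. With $b_i=\re R_{ii}$, the $V$-filtration is
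\[
V^\gamma=\textstyle\bigoplus_i x^{\lceil\gamma-b_i\rceil}\cO v_i\qquad(\gamma\in\RR).
\]
It does not depend on $\fv$ (see \cite[Chap.~II and III]{SabbahBook} for this material). In \cite{SabbahII} the eigenvalues of $R$ are real; by taking real parts we avoid having to assume it.

Let $\gamma\in\RR$ and $\eps>0$. We may multiply the $v_i$ by powers of $x$, and then by constants which make the off-diagonal entries of $R$ small. This gives an $\cO$-basis $\fv$ of $V^\gamma$ such that
\begin{equation}\label{eq:basis}
\nabla_{x\partial_x}\fv=\fv R,\qquad R\text{ constant},\qquad \tfrac12(R+R^\dag)\geq\gamma-\eps.
\end{equation}

A basis $(a_j)$ of a filtered finite dimensional vector space is called \emph{adapted, with weights} $\gamma_j$, if each step $V^\gamma$ is spanned by the $a_j$ with $\gamma_j\geq\gamma$.

\subsection{The spectrum at infinity}
Take $x=1/\eta$, so that $\nabla_{x\partial_x}=-D$. Let $\cG$ be the germ at infinity of the regular singular meromorphic extension of $(\cH,\nabla)$, and let $G_0$ be the space of global sections of $\cH$ whose germ lies in $\cG$. Then $G_0\cap V^\gamma$ is the space of sections of the bundle on $\PP^1$ which extends $\cH$ by $V^\gamma$. By the Birkhoff-Grothendieck theorem, $G_0\cap V^\gamma=0$ for $\gamma\gg0$, and $G_0$ is a free $\CC[\eta]$-module whose bases are frames of $\cH$.

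\begin{definition}
Let $V_\infty^\gamma H$ be the image of $G_0\cap V^\gamma$ in $H=G_0/\eta G_0$. We set $\SP^\infty(T)=\prod_j(T-\gamma_j)$, where the $\gamma_j$ are the weights of a basis adapted to this filtration.
\end{definition}

\subsection{The spectrum at the origin}
One says that $(\cH,\nabla)$ has \emph{no ramification} if its formal completion at the origin is a finite direct sum $\bigoplus_{c\in\CC}\wh\cH_c$ of $\CC[\![\eta]\!]$-modules stable by $\eta D$, such that $D-c/\eta$ defines a regular singular connection on $\wh\cH_c[1/\eta]$. In this case we apply \S\ref{subsec:V} to these regular connections, with $x=\eta$. We have $H=\bigoplus_cH_c$ with $H_c=\wh\cH_c/\eta\wh\cH_c$.

\begin{definition}
Let $V_0^\gamma H_c$ be the image of $\wh\cH_c\cap V^\gamma$ in $H_c$. We set $\SP^0(T)=\prod_j(T+\gamma_j)$, where the $\gamma_j$ are the weights of a union of adapted bases of the spaces $H_c$.
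\end{definition}

Since $\eta(D-c/\eta)$ preserves $\wh\cH_c$ and sends $V^\gamma$ into $V^{\gamma+1}$, we have
\begin{equation}\label{eq:shift}
(A-c)V_0^\gamma H_c\subset V_0^{\gamma+1}H_c.
\end{equation}

\subsection{The sum of the spectral numbers}
Let $\rho$ be the residue at $\eta=0$ of the connection on $\det\cH$. It is the constant term of $D\omega/\omega$ for any generator $\omega$ of $\det\cH$ at the origin, convergent or formal. The following lemma is standard in the theory of Brieskorn lattices.

\begin{lemma}\label{lem:trace}
The sum of the roots of $\SP^\infty$ is $-\re\rho$. If there is no ramification, the same holds for $\SP^0$.
\end{lemma}

\begin{proof}
Let $L$ be $G_0$ or one of the $\wh\cH_c$. Lift an adapted basis of $L/\eta L$ to elements $g_j\in L\cap V^{\gamma_j}$, $1\leq j\leq d$. Their classes in $\gr_V^{\gamma_j}\cG$ are linearly independent in the graded $\CC[\eta,\eta^{-1}]$-module $\gr_V\cG$. Indeed, after multiplication by a power of $\eta$, a homogeneous relation would read $\sum_{j\in J}\lambda_j\eta^{k_j}g_j\in V^{>\gamma}$, with all $\lambda_j\neq0$, with $\min k_j=0$, and with $\gamma_j=\gamma$ whenever $k_j=0$. Its reduction modulo $\eta L$ would contradict the fact that the basis is adapted.

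Write $(g_1,\dots,g_d)=\fv S$ in a Jordan basis $\fv$. The entry $S_{ij}$ has order at least $\gamma_j-b_i$ in $x$. The independence just proved means that the coefficients of $x^{\gamma_j-b_i}$ in the $S_{ij}$ (zero for a non-integral exponent) form an invertible matrix. Hence $\det S$ has order exactly $\sum\gamma_j-\sum b_i$, and $\omega=g_1\wedge\dots\wedge g_d$ satisfies, for the regular connection on $\det\cG$,
\[
\nabla_{x\partial_x}\omega=(\sigma+O(x))\,\omega,\qquad \re\sigma=\textstyle\sum_j\gamma_j.
\]

If $L=\wh\cH_c$, the $g_j$ form a basis of $L$ by Nakayama's lemma. So $\rho$ is the sum over $c$ of the numbers $\sigma$, which gives the assertion for $\SP^0$.

If $L=G_0$, any element of $G_0\cap V^\gamma$ is the sum of a $\CC$-linear combination of the $g_j$ and of an element of $\eta(G_0\cap V^{\gamma+1})$. As $G_0\cap V^\gamma=0$ for $\gamma\gg0$, the $g_j$ generate $G_0$, hence form a basis. Therefore $\omega$ does not vanish on $\CC$. The function $D\omega/\omega$ is then holomorphic on $\PP^1\smallsetminus\{0\}$, has at most a simple pole at $0$, and takes the value $-\sigma$ at infinity. Thus $\rho=-\sigma$.
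\end{proof}

\section{A review on rescaling}

\subsection{Integrable twistor structures}\label{subsec:twistor}
An integrable Hermitian twistor structure $\cT$ consists of $(\cH,\nabla)$ as above and of a flat nondegenerate Hermitian pairing $\cC$ between the fibres of $\cH$ at $\eta$ and at $-\eta$, for $\eta\neq0$. (If $\cH$ is given near the closed unit disc and $\cC$ on the unit circle, one extends them by parallel transport.) The spectral polynomials of $\cT$ are those of $(\cH,\nabla)$. The \emph{rescaling} $\mu_\tau^*\cT$ is the pull-back of $\cT$ by the map $z\mapsto\eta=z/\tau$.

The structure $\mu_\tau^*\cT$ is pure of weight $0$ and polarized (we simply say \emph{polarized}) if it has an \emph{orthonormal frame}. This means a holomorphic frame $\fe$ near $\{|z|\leq1\}$ such that $\cC(\fe_i(z),\fe_j(-z))=\delta_{ij}$ for $|z|=1$. By Liouville's theorem, such a frame is unique up to a constant unitary matrix.

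Write $D=z\partial_z+M(z)$ in this frame. If $f$ and $f'$ are the coordinate vectors of flat sections near two opposite points of the circle $|z|=1$, then
\begin{equation}\label{eq:flat}
f'(-z)^\dag f(z)\quad\text{is constant for }|z|=1.
\end{equation}
Differentiating with respect to $\arg z$ gives $M(-z)^\dag=M(z)$ on the circle. Since $M$ has at most a simple pole, comparing Fourier coefficients gives
\begin{equation}\label{eq:M}
M=z^{-1}U-Q-zU^\dag,\qquad Q^\dag=Q.
\end{equation}

\begin{definition}
If $\mu_\tau^*\cT$ is polarized, we set $\Susy_{\mu_\tau^*\cT}(T)=\det(T-Q)$.
\end{definition}

By the definition of $\rho$ we have $\tr Q=-\rho$. A rotation of the variable $z$ preserves orthonormality and does not change $Q$, so it is enough to consider $\tau=e^s$ with $s\in\RR$.

\subsection{The differential equations}
Assume that $\mu_{e^s}^*\cT$ is polarized for $s$ in an interval, and let $\fe(s,z)$ be orthonormal frames. A section $g$ of $\cH$ has \emph{coordinates} $f(s,z)$, defined by $g(e^{-s}z)=\fe(s,z)f(s,z)$. Here $g$ may be a local section, or a formal Laurent series at the origin. A dot denotes $\partial/\partial s$ at fixed $z$.

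\begin{proposition}[cf.\ \cite{CV,Dubrovin,Hertling}]\label{prop:flow}
The frames can be chosen smooth in $s$ and such that the coordinates of any section satisfy
\begin{equation}\label{eq:f}
\dot f+z\partial_zf=(Q+2zU^\dag)f.
\end{equation}
We then have
\begin{equation}\label{eq:UQ}
\dot U=U+[Q,U],\qquad\dot Q=2[U,U^\dag].
\end{equation}
\end{proposition}

\begin{proof}
Fix a frame $\fb$ of $\cH$ on $\CC$ and let $\Gamma(s,z)$ be its matrix of coordinates. We first normalize $\fe$ so that $\Gamma(s,0)$ is positive Hermitian. On the circle, $\Gamma(s,-z)^\dag\Gamma(s,z)$ is a Birkhoff factorization of the matrix of $\cC$ in the frame $\fb$, and this matrix is smooth in $s$. On the set of loops which have such a factorization, the factors depend smoothly on the loop once the first one is normalized to be $1$ at infinity \cite[Th.~8.1.2]{PS}. Hence $\Gamma(s,0)\Gamma(s,z)$ is smooth in $s$, and so are $\Gamma(s,0)$ and $\Gamma(s,z)$.

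The operator $\partial_s+z\partial_z$ kills the functions of $\eta$. Therefore $\dot f+z\partial_zf=Bf$ for all sections, where $B=(\dot\Gamma+z\partial_z\Gamma)\Gamma^{-1}$ is holomorphic in the disc. Flat sections satisfy $z\partial_zf=-Mf$, hence $\dot f=Kf$ with $K=B+M$. The constant in \eqref{eq:flat} does not depend on $s$, so $K(-z)^\dag=-K(z)$ on the circle. It follows that $K=z^{-1}U+K_0+zU^\dag$ with $K_0(s)$ skew-Hermitian. We replace $\fe$ by $\fe W$, where $W(s)$ is a unitary solution of $\dot W=K_0W$. This achieves $K_0=0$, and $B=K-M$ gives \eqref{eq:f}.

Lastly, the two equations satisfied by flat sections imply $\dot M=[K,M]-z\partial_zK$. The coefficients of $z^{-1}$ and $z^0$ in this identity give \eqref{eq:UQ}.
\end{proof}

We use these frames from now on. For $a\in H$, let $a(s)\in\CC^n$ be its coordinate vector in the basis $\fe(s,0)$, and let $A(s)$ be the matrix of $A$. By \eqref{eq:M}, \eqref{eq:f} and \eqref{eq:UQ},
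\begin{equation}\label{eq:a}
\dot a=Qa,\qquad A(s)=e^{-s}U,\qquad\dot A=[Q,A].
\end{equation}

\subsection{The case of a variation of Hodge structure}\label{subsec:Hodge}
Consider a polarized variation of complex Hodge structure of weight $0$ on the complement of a finite set in the affine line with coordinate $t$. Its minimal extension is a regular holonomic $\cD$-module with a good filtration and a Hermitian pairing, called a polarized complex Hodge $\cD$-module in \cite{SabbahII}. The fibre $\wh\cT_1$ at $\tau=1$ of its Fourier-Laplace transform is an integrable Hermitian twistor structure. The bundle is the Brieskorn lattice of the filtration, with $\eta=\partial_t^{-1}$ and $\eta D=t$, and the pairing is the Fourier transform of the polarization. Two earlier results give a meaning to the terms of \eqref{eq:main}.
\begin{enumerate}
\item[(a)] For every $\tau\in\CC^*$, the rescaling $\mu_\tau^*\wh\cT_1$ is polarized. This is \cite[Cor.~3.15 and \S2]{SabbahI}; see points (3) and (4) of the introduction there.
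\item[(b)] The connection has no ramification, because it comes from a regular holonomic module by Laplace transformation; see \cite[Chap.~V]{Malgrange} and \cite[Prop.~V.3.6]{SabbahBook}.
\end{enumerate}
We use nothing else about $\wh\cT_1$.

An arbitrary weight $w$ reduces to weight $0$ by definition. The polynomial $\Susy$ of a structure of weight $w$ is that of its Tate twist by $w/2$. This twist leaves unchanged the bundle with connection on which the spectra are computed. It multiplies the pairing by a monomial in $z$, so it commutes with rescaling up to a constant factor, which does not affect $Q$.

\section{Asymptotics of the rescaling}

We use the scalar product $\langle X,Y\rangle=\tr(XY^\dag)$ and the associated norm on matrices of any size.

\subsection{A convexity inequality}\label{subsec:convex}
Let $c_1,\dots,c_n$ be the eigenvalues of $A$. Set $\kappa=\sum|c_j|^2$ and $\varphi(s)=\|A(s)\|^2$. Since $[Q,\cdot\,]$ is selfadjoint, \eqref{eq:UQ} and \eqref{eq:a} give
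\begin{equation}\label{eq:phi}
\dot\varphi=2\langle[Q,A],A\rangle=2\tr\big(Q[A,A^\dag]\big),\qquad
\ddot\varphi=4\|[Q,A]\|^2+4e^{2s}\|[A,A^\dag]\|^2.
\end{equation}
Take an orthonormal basis of $\CC^n$ in which $A(s)$ is upper triangular, and let $P_j$ be the orthogonal projection on the span of its first $j$ vectors. Then $\varphi-\kappa=\sum_{i<k}|A_{ik}|^2$ and
\begin{equation}\label{eq:flag}
\tr\big(P_j[A,A^\dag]\big)=\|P_jA\|^2-\|AP_j\|^2=\sum_{i\leq j<k}|A_{ik}|^2.
\end{equation}
Summing over $j$ gives $0\leq\varphi-\kappa\leq\|\sum_jP_j\|\cdot\|[A,A^\dag]\|$, a form of Henrici's inequality \cite{Henrici}. So there is $\delta>0$, depending only on $n$, such that
\begin{equation}\label{eq:convex}
\ddot\varphi\geq4\|[Q,A]\|^2+\delta e^{2s}(\varphi-\kappa)^2.
\end{equation}

\begin{lemma}\label{lem:blowup}
Let $u\geq0$ be a $C^2$ function on $[s_0,+\infty)$ such that $\ddot u\geq\alpha u^2$ for some $\alpha>0$. Then $u$ is nonincreasing.
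\end{lemma}

\begin{proof}
Assume that $\dot u(s_1)>0$. By convexity, $\dot u>0$ on $[s_1,+\infty)$ and $u\to+\infty$. On this interval $\dot u^2-\frac23\alpha u^3$ is nondecreasing, so $\dot u^2\geq\frac13\alpha u^3$ for large $s$. The derivative of the positive function $u^{-1/2}$ is then bounded above by a negative constant, which is impossible.
\end{proof}

\subsection{The tame end}
In this subsection, $\mu_{e^s}^*\cT$ is assumed polarized for $s\leq s_0$, and $s$ tends to $-\infty$.

\begin{proposition}\label{prop:tame}
The matrix $U$ tends to $0$, and $Q$ has a limit $Q_-$.
\end{proposition}

\begin{proof}
We may assume $A\neq0$, so that $\varphi>0$. By \eqref{eq:phi}, $\dot\varphi^2\leq4\varphi\|[Q,A]\|^2$. Hence \eqref{eq:convex} gives
\[
\frac{d^2}{ds^2}\log\varphi\geq\delta e^{2s}\frac{(\varphi-\kappa)^2}{\varphi}\geq\delta e^{2s}(\varphi-2\kappa).
\]
The function $\psi=\log\|U\|^2+\frac12\delta\kappa e^{2s}$ thus satisfies $\ddot\psi\geq\delta\|U\|^2\geq\alpha e^\psi$ on $(-\infty,s_0]$, for some $\alpha>0$. Lemma \ref{lem:blowup} applies to $u(s)=e^{\psi(-s)}$ and shows that $\dot\psi\geq0$. Therefore
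\[
\alpha\int_{-\infty}^{s_0}e^\psi\,ds\leq\int_{-\infty}^{s_0}\ddot\psi\,ds\leq\dot\psi(s_0).
\]
Being monotone and integrable, $e^\psi$ tends to $0$. Both assertions follow, since $\|U\|^2\leq e^\psi$ and $\|\dot Q\|\leq4\|U\|^2$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $a\in V_\infty^\gamma H$, then $\|a(s)\|=O(e^{(\gamma-2\eps)s})$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $\fv$ be a basis of $V^\gamma$ at infinity as in \eqref{eq:basis}, so that $D\fv=-\fv R$. Let $F(s,z)$ be its matrix of coordinates, for $|z|=1$ and $s\ll0$. Then $z\partial_zF+MF=-FR$, and \eqref{eq:f} becomes
\[
\dot F=(z^{-1}U+zU^\dag)F+FR.
\]
Since $U\to0$, we have $\re\langle\dot F,F\rangle\geq(\gamma-2\eps)\|F\|^2$ for $s\ll0$. Hence $\|F\|=O(e^{(\gamma-2\eps)s})$, uniformly on the circle.

Now $a=g(0)$ for some $g\in G_0\cap V^\gamma$, and $g=\fv\,p(1/\eta)$ with $p\in\CC\{x\}^n$. The coordinates $f=F\,p(e^s/z)$ of $g$ satisfy the same bound on the circle. They are holomorphic in the disc and $a(s)=f(s,0)$, so we conclude by the maximum principle.
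\end{proof}

\subsection{The wild end}\label{subsec:wild}
In this subsection, $\mu_{e^s}^*\cT$ is assumed polarized for $s\geq s_0$, and $s$ tends to $+\infty$. Let $a_1,\dots,a_n$ be a basis of $H$ in which $A$ is upper triangular, with diagonal entries $c_1,\dots,c_n$. The Gram-Schmidt process turns $a_1(s),\dots,a_n(s)$ into an orthonormal basis of $\CC^n$. We split $U$ and $Q$ into their diagonal and off-diagonal parts with respect to this moving basis:
\[
U=e^s\Lambda+U',\qquad Q=\Delta+Q'.
\]
The diagonal entries of $\Lambda$ are the constants $c_j$. Those of $\Delta$ are denoted by $q_j(s)$.

\begin{proposition}\label{prop:wild}
The matrices $U'$ and $Q'$ tend to $0$, and each $q_j(s)$ has a finite limit $q_j^+$. Moreover, $\|a_j(s)\|\geq e^{(q_j^++o(1))s}$.
\end{proposition}

\begin{proof}
By \eqref{eq:convex} and Lemma \ref{lem:blowup}, the function $\varphi-\kappa=e^{-2s}\|U'\|^2$ is nonincreasing. By \eqref{eq:UQ} and \eqref{eq:phi},
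\begin{equation}\label{eq:Q2}
\frac{d}{ds}\|Q\|^2=2e^{2s}\dot\varphi\leq0.
\end{equation}
So $Q$ is bounded and $\|Q\|^2$ has a limit.

Let $P$ be the orthogonal projection on the span of $a_1(s),\dots,a_j(s)$. Differentiating $Pa_i=a_i$ for $i\leq j$ gives $\dot PP=(1-P)QP$. Hence $\dot P=\dot PP+P\dot P=(1-P)QP+PQ(1-P)$. As $\tr(PQ)=q_1+\dots+q_j$, we get from \eqref{eq:UQ} and \eqref{eq:flag}
\begin{equation}\label{eq:monotone}
\frac{d}{ds}(q_1+\dots+q_j)=2\sum_{i\leq j<k}\big(|Q_{ik}|^2+|U_{ik}|^2\big),
\end{equation}
the entries being taken in the moving basis. The sums $q_1+\dots+q_j$ are thus nondecreasing and bounded. It follows that each $q_j$ converges, and that $\|Q'\|^2$ and $\|U'\|^2$ are integrable on $[s_0,+\infty)$.

The integrable function $\|Q'\|^2=\|Q\|^2-\sum q_j^2$ has a limit, which must be $0$. Since $e^{-2s}\|U'\|^2$ is nonincreasing, we also have $\|U'(s)\|^2\leq e^2\int_{s-1}^s\|U'\|^2\to0$.

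Lastly, by \eqref{eq:a}, the logarithmic derivative of $\|a_1(s)\wedge\dots\wedge a_j(s)\|$ is $\tr(PQ)$. So the distance from $a_j(s)$ to the span of the preceding vectors has logarithmic derivative $q_j(s)$. This distance is at most $\|a_j(s)\|$.
\end{proof}

\begin{lemma}\label{lem:wild}
Assume that there is no ramification. If $a\in V_0^\gamma H_c$, then $\|a(s)\|=O(e^{-(\gamma-2\eps)s})$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Formulas \eqref{eq:M} and \eqref{eq:f} are preserved if we replace $D$, $U$ and $f$ by $D-c/\eta$, $U-ce^s$ and $\exp(-\bar ce^sz)f$. This changes $\Lambda$ into $\Lambda-c$ and leaves $a(s)$, $Q$ and $U'$ unchanged. We may therefore assume that $c=0$.

Let $\fv$ be a basis of $V^\gamma\subset\wh\cH_0[1/\eta]$ as in \eqref{eq:basis}. Let $F=\sum_{k\geq-\ell}F_k(s)z^k$ be its $n\times d$ matrix of coordinates, where $\ell\geq0$ does not depend on $s$. The relation $D\fv=\fv R$ and Formula \eqref{eq:f} read
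\begin{align}
UF_{k+1}&=(Q-k)F_k+F_kR+U^\dag F_{k-1},\label{eq:rec}\\
\dot F_k&=(Q-k)F_k+2U^\dag F_{k-1}.\label{eq:jet}
\end{align}
Fix an integer $m\geq0$ such that $Q(s)-m\leq-\gamma$ for all $s\geq s_0$, and set $\Phi^2=\sum_{k\leq m}\|F_k\|^2$. We claim that
\begin{equation}\label{eq:small}
\|UF_k\|+\|U^\dag F_k\|=o(\Phi)\qquad\text{for }k\leq m.
\end{equation}
Since $U'\to0$ and $\|\Lambda^\dag X\|=\|\Lambda X\|$ for all $X$, it is enough to show that $e^s\|\Lambda F_k\|=o(\Phi)$. Let $\pi$ be the orthogonal projection on the image of $\Lambda$. It commutes with $\Delta$, and $\|\pi X\|=O(\|\Lambda X\|)$ because the $c_j$ are constant. We apply $\pi$ to \eqref{eq:rec} for $k<m$. As $U'$ and $Q'$ tend to $0$, we obtain
\[
e^s\Lambda F_{k+1}=(\Delta-k)\pi F_k+\pi F_kR+e^s\Lambda^\dag F_{k-1}+o(\Phi).
\]
The claim follows by induction on $k$, starting from $F_k=0$ for $k<-\ell$.

For $k<m$, subtracting \eqref{eq:rec} from \eqref{eq:jet} and using \eqref{eq:small} gives $\dot F_k=-F_kR+o(\Phi)$. For $k=m$, \eqref{eq:jet} and \eqref{eq:small} give $\dot F_m=(Q-m)F_m+o(\Phi)$. By the choice of $R$ and $m$,
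\[
\frac12\frac{d}{ds}\Phi^2=\sum_{k\leq m}\re\langle\dot F_k,F_k\rangle\leq(-\gamma+\eps+o(1))\,\Phi^2.
\]
Hence $\Phi=O(e^{-(\gamma-2\eps)s})$.

Now $a$ is the class of an element of $\wh\cH_0$ of the form $\fv\sum_{j\geq0}p_j\eta^j$, with $p_j\in\CC^d$. Therefore $a(s)=\sum_{j=0}^\ell e^{-js}F_{-j}\,p_j=O(\Phi)$.
\end{proof}

\section{The limits of the new supersymmetric index}

\begin{theorem}\label{th:main}
Let $\cT$ be an integrable Hermitian twistor structure.
\begin{enumerate}
\item If $\mu_\tau^*\cT$ is polarized for all small enough $|\tau|$, then
\[
\lim_{\tau\to0}\Susy_{\mu_\tau^*\cT}(T)=\SP^\infty_\cT(T).
\]
\item If $\mu_\tau^*\cT$ is polarized for all large enough $|\tau|$ and $\cT$ has no ramification, then
\[
\lim_{\tau\to\infty}\Susy_{\mu_\tau^*\cT}(T)=\SP^0_\cT(T).
\]
\end{enumerate}
In particular \textup{(\cite[Th.~7.1]{SabbahII})}, both formulas hold for the twistor structure $\wh\cT_1$ attached to a polarized complex Hodge $\cD$-module of any weight on $\PP^1$.
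\end{theorem}

\begin{remark}
When all the rescalings are polarized, \eqref{eq:Q2} holds for every $s$. For $\wh\cT_1$, the sum of the squares of the roots of $\SP^0$ is therefore at most the corresponding sum for $\SP^\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
The last assertion follows from the first two by \S\ref{subsec:Hodge}. We prove inequalities at each end, and then compare the sums.

\subsubsection*{Step 1: inequalities for $\tau\to0$}
Let $\gamma_1\geq\dots\geq\gamma_n$ be the roots of $\SP^\infty_\cT$, and let $q_1^-\geq\dots\geq q_n^-$ be the eigenvalues of the limit $Q_-$ given by Proposition \ref{prop:tame}. Fix $j$, and let $\lambda<\gamma_j$ be a real number which is not an eigenvalue of $Q_-$.

For a nonzero $a\in V_\infty^{\gamma_j}H$, set $y(s)=e^{-\lambda s}a(s)$. By Lemma \ref{lem:tame}, $y$ tends to $0$ when $s\to-\infty$. Since $Q\to Q_-$ and $Q_--\lambda$ is invertible, there is $s_1$, independent of $a$, such that
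\[
\frac{d}{ds}\langle(Q_--\lambda)y,y\rangle=2\re\langle(Q_--\lambda)y,(Q-\lambda)y\rangle>0\qquad\text{for }s\leq s_1.
\]
Integrating from $-\infty$ to $s_1$, we see that the Hermitian form defined by $Q_--\lambda$ is positive definite on $\{a(s_1)\mid a\in V_\infty^{\gamma_j}H\}$. This space has dimension at least $j$, so $q_j^->\lambda$. Letting $\lambda$ tend to $\gamma_j$ gives
\[
q_j^-\geq\gamma_j.
\]

\subsubsection*{Step 2: inequalities for $\tau\to\infty$}
Let $a_1,\dots,a_n$ be a union of adapted bases of the spaces $H_c$, numbered so that their weights satisfy $\gamma'_1\geq\dots\geq\gamma'_n$. The roots of $\SP^0_\cT$ are the $-\gamma'_j$. By \eqref{eq:shift}, $A$ is upper triangular in this basis, so \S\ref{subsec:wild} applies. By Proposition \ref{prop:wild}, $\det(T-Q)$ tends to $\prod_j(T-q_j^+)$. Comparing the lower bound for $\|a_j(s)\|$ in that proposition with the upper bound of Lemma \ref{lem:wild} gives
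\[
q_j^+\leq-\gamma'_j.
\]

\subsubsection*{Step 3: the trace}
We have $\tr Q=-\rho$ for every $s$. By Lemma \ref{lem:trace}, $\sum q_j^-=\sum\gamma_j$ in the first case, and $\sum q_j^+=-\sum\gamma'_j$ in the second. All the inequalities of Steps 1 and 2 are therefore equalities.
\end{proof}

\end{document}
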